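\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Bcs}{B_{\mathbf{c},\mathbf{s}}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\MX}{\mathcal{M}_X^+}
\newcommand{\qb}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}_{q_i}}

\title[Quantum symmetric pair relations from a $q$-Weyl algebra]{Defining relations for quantum symmetric pairs from a $q$-Weyl algebra}
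\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The coideal subalgebra of a quantum symmetric Kac-Moody pair is presented by inhomogeneous quantum Serre relations. De Clercq computed their lower order terms for arbitrary generalized Cartan matrices, and Kolb and Yakimov gave a second derivation using star products. We give a short elementary proof, valid for all admissible pairs and all parameters. Each relevant generator is a sum of two elements satisfying a $q$-Weyl relation, and both of De Clercq's cases follow from one identity for such sums. In the harder case, the relation equates two Serre-type sums of continuous $q$-Hermite polynomials.
\end{abstract}

\maketitle

\section{Introduction}

An involution of a symmetrizable Kac-Moody algebra $\g$ determines a symmetric pair, formed by $\g$ and the fixed subalgebra. For involutions of the second kind, the fixed subalgebra has a quantum counterpart $\Bcs$, which is a coideal subalgebra of $U_q(\g)$. After early examples such as those of Noumi \cite{Noumi}, these algebras were constructed in finite type by Letzter \cite{Letzter1,Letzter2} and in Kac-Moody type by Kolb \cite{Kolb}. They depend on an admissible pair $(X,\tau)$, where $X$ is a subset of the index set $I$ of the Cartan matrix $(a_{ij})$ and $\tau$ is a diagram involution.

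Letzter and Kolb found a presentation of $\Bcs$ in which everything is explicit except for the lower order terms $C_{ij}(\bc)$ of the relations
\begin{equation}\label{serre}
F_{ij}(B_i,B_j)=C_{ij}(\bc),\qquad F_{ij}(x,u)=\sum_{k=0}^{1-a_{ij}}(-1)^k\qb{1-a_{ij}}{k}x^{1-a_{ij}-k}ux^k.
\end{equation}
These terms were determined in \cite{Kolb,BK} unless $\tau(i)=i\in I\setminus X$. For such $i$ one distinguishes \emph{Case 1}, where $j\notin X$, from \emph{Case 2}, where $j\in X$. The main result of De Clercq \cite[Theorems 3.13 and 3.19]{DC} settles both cases, and so completes the presentation. With $n=-a_{ij}$, it gives closed formulae for structure constants such that
\begin{equation}\label{case1}
F_{ij}(B_i,B_j)=\sum_{\substack{m+m'+2d=n+1\\ d\geq1}}\rho_{m,m'}\,\cZ_i^{d}B_i^mB_jB_i^{m'}
\end{equation}
in Case 1, and
\begin{equation}\label{case2}
\begin{split}
F_{ij}(B_i,B_j)={}&\sum_{\substack{m+m'+2t+2t'=n+1\\ t+t'\geq1}}\rho_{m,m',t}\,\cZ_i^tB_i^mB_jB_i^{m'}\cZ_i^{t'}\\
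&+\sum_{m+2t+2t'=n-1}\sigma_{m,t}\,\cZ_i^t\cW_{ij}K_j\cZ_i^{t'}B_i^m
\end{split}
\end{equation}
in Case 2. Here $\cZ_i$ and $\cW_{ij}$ are certain polynomials in the $E_k$ with $k\in X$, and summation indices run over $\N=\{0,1,\dots\}$. Her proof expands a projection of the coproduct of \eqref{serre} word by word.

Several other proofs are known in Case 1. For $X=\emptyset$, Chen, Lu and Wang \cite{CLW} used $\imath$-divided powers, and Casper, Kolb and Yakimov \cite{CKY} used continuous $q$-Hermite polynomials. The former result was extended to all $X$ in \cite{CLLW}. Carlini \cite{Carlini} gave a short proof for $i$ not adjacent to $X$, resting on earlier formulae for $\imath$-divided powers and their coproducts. The only other treatment of both cases that we know of is due to Kolb and Yakimov \cite{KY}. They realize the coideal subalgebra as a star product deformation of a partial parabolic subalgebra, a viewpoint developed further in \cite{KY2}. For Case 2 they also need a generalized bar involution, and a system of recursions whose solution involves a new family of deformed Chebyshev polynomials.

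In this paper we prove \eqref{case1} and \eqref{case2}, with closed formulae for all constants, by a direct calculation. It uses no projection, star product, bar involution or $\imath$-divided power. We write $B_i=E+F$, where $E$ and $F$ satisfy a $q$-Weyl relation. The product of the $q$-exponentials of $E$ and $F$ is then the generating function of the $q$-Hermite polynomials in $B_i$. On the other hand, conjugation by a $q$-exponential generates iterated $q$-commutators, among them the Serre polynomial. So conjugating by the product turns Serre relations for $E$ and $F$ into a relation for $B_i$. In the notation of \eqref{S}, the outcome is
\[
S_{n+1}(B_j)=0\quad\text{(Case 1)},\qquad S_{n+1}(B_j)=\mu\, S_{n-1}(\cW_{ij}K_j)\quad\text{(Case 2)},
\]
with an explicit scalar $\mu$. The first formula is that of \cite{CKY,KY}. The second appears to be new.

The structure constants can be read off from these two formulae. We also derive De Clercq's original expressions for $\rho_{m,m'}$ and $\rho_{m,m',t}$. The $\sigma_{m,t}$ are not individually determined by \eqref{case2}, because monomials with the same $m$ are proportional. For these we obtain a shorter closed formula which replaces hers; we do not convert one expression into the other (see Remark \ref{rem sigma}).

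Section \ref{sec gen} collects the definitions and a few commutation relations. Section \ref{sec serre} contains the general identity, Proposition \ref{prop key}, followed by the main results, Theorems \ref{thm1} and \ref{thm2}. Section \ref{sec other}, which is not needed for their proofs, gives two other forms of the constants $\rho$.

\section{The generators and their commutation relations}\label{sec gen}

Our conventions are those of \cite{Kolb,DC}.

\subsection{The quantum group}
Let $\K$ be an algebraically closed field of characteristic $0$ and $q$ an indeterminate. The root lattice $Q$ of $\g$ carries the symmetric form $(\alpha_k,\alpha_l)=\epsilon_ka_{kl}$. We put $q_k=q^{\epsilon_k}$ and $[m]_{q_k}=(q_k^m-q_k^{-m})/(q_k-q_k^{-1})$, with the corresponding factorials and binomial coefficients. The $Q$-graded $\K(q)$-algebra $U=U_q(\g')$ has generators $E_k,F_k$ and commuting generators $K_k^{\pm1}$, for $k\in I$, with relations
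\begin{gather*}
K_kE_l=q^{(\alpha_k,\alpha_l)}E_lK_k,\qquad K_kF_l=q^{-(\alpha_k,\alpha_l)}F_lK_k,\qquad [E_k,F_l]=\delta_{kl}\frac{K_k-K_k^{-1}}{q_k-q_k^{-1}},\\
F_{kl}(E_k,E_l)=F_{kl}(F_k,F_l)=0\qquad(k\neq l).
\end{gather*}
For $\beta=\sum m_k\alpha_k$ we write $K_\beta=\prod K_k^{m_k}$.

On the subalgebra $U^+$ generated by the $E_k$, Lusztig's skew derivations $r_k$ and ${}_kr$ send $E_l$ to $\delta_{kl}$ and satisfy
\[
r_k(xy)=q^{(\alpha_k,|y|)}r_k(x)y+x\,r_k(y),\qquad {}_kr(xy)={}_kr(x)y+q^{(\alpha_k,|x|)}x\,{}_kr(y),
\]
where $|x|$ is the weight of $x$. These rules imply that $r_k$ commutes with ${}_lr$. By \cite[Proposition 3.1.6]{Lusztig},
\begin{equation}\label{lusztig}
[x,F_k]=\frac{r_k(x)K_k-K_k^{-1}\,{}_kr(x)}{q_k-q_k^{-1}}\qquad(x\in U^+).
\end{equation}
The adjoint action of $U^+$ is given by $\ad(E_k)(x)=E_kx-q^{(\alpha_k,|x|)}xE_k$.

\subsection{The coideal subalgebra}
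Let $X\subseteq I$ be of finite type, with longest Weyl group element $w_X$ and half sum of positive coroots $\rho_X^\vee$. Let $\tau$ be a diagram automorphism with $\tau^2=\mathrm{id}$ and $\tau(X)=X$. The pair $(X,\tau)$ is \emph{admissible} if the isometric involution $\Theta=-w_X\tau$ of $Q$ fixes $\alpha_k$ for $k\in X$, and $\alpha_k(\rho_X^\vee)\in\mathbb{Z}$ whenever $\tau(k)=k\notin X$. We fix such a pair, and write $\MX$ for the algebra generated by the $E_k$ with $k\in X$. The following is all we need about Kolb's quantum involution $\theta_q=\theta_q(X,\tau)$.

\begin{known}[{\cite[Definition 4.3 and Theorem 4.4]{Kolb}}]\label{thm theta}
The algebra automorphism $\theta_q$ of $U$ fixes $E_k$, $F_k$ and $K_k$ for $k\in X$, and sends $K_\beta$ to $K_{\Theta\beta}$. For $k\notin X$, the element $P_k=\theta_q(F_kK_k)$ has weight $w_X\alpha_{\tau(k)}$ and lies in $\ad(\MX)(E_{\tau(k)})$.
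\end{known}

For every $k\in I$ put $Y_k=\theta_q(F_kK_k)K_k^{-1}$. This element has weight $-\Theta\alpha_k$, and it equals $F_k$ if $k\in X$. Let
\[
I_{ns}=\{k\in I\setminus X:\ \tau(k)=k,\ a_{kl}=0\text{ for all }l\in X\}.
\]
The parameters $c_k\in\K(q)^\times$ and $s_k\in\K(q)$, for $k\notin X$, are subject to the usual conditions: $c_k=c_{\tau(k)}$ if $(\alpha_k,\Theta\alpha_k)=0$, and
\begin{equation}\label{param}
s_k\neq0\ \Longrightarrow\ k\in I_{ns}\text{ and $a_{lk}$ is even for all }l\in I_{ns}.
\end{equation}

\begin{definition}
Let $\mathcal{H}$ be the algebra generated by $\MX$ and the $K_\beta$ with $\Theta\beta=\beta$. Then $\Bcs\subseteq U$ is the algebra generated by $\mathcal{H}$ and the elements
\[
B_k=F_k+c_kY_k+s_kK_k^{-1}\quad(k\notin X),\qquad B_k=F_k\quad(k\in X).
\]
\end{definition}

\begin{known}[{\cite[Proposition 6.2 and Theorem 7.1]{Kolb}}]\label{thm pres}
For $i\neq j$, the element $F_{ij}(B_i,B_j)$ has a unique expression $C_{ij}(\bc)$ as a left $\mathcal{H}$-linear combination of the words $B_i^m$ with $m\leq1-a_{ij}$ and $B_i^mB_jB_i^{m'}$ with $m+m'\leq-a_{ij}$. The algebra $\Bcs$ is presented over $\mathcal{H}$ by the generators $B_l$, the relations \eqref{serre}, and
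\[
K_\beta B_l=q^{-(\beta,\alpha_l)}B_lK_\beta\quad(\Theta\beta=\beta),\qquad [E_k,B_l]=\delta_{kl}\frac{K_k-K_k^{-1}}{q_k-q_k^{-1}}\quad(k\in X).
\]
\end{known}

As in \cite{DC,KY}, this theorem shows that \eqref{case1} and \eqref{case2} are the missing defining relations once they are known to hold in $U$. We will not use it to prove them.

\subsection{Commutation relations}
The facts in this subsection are essentially known, see \cite[Section 5]{Kolb}, \cite[Section 3]{BK} and \cite[Section 3]{CLLW}. We include their proofs.

\begin{lemma}\label{lem Y}
One has $F_{kl}(Y_k,Y_l)=0$ for all distinct $k,l\in I$. For $l\notin X$, both $F_l$ and $Y_l$ commute with $\MX$.
\end{lemma}
\begin{proof}
Put $\beta_k=\alpha_k-\Theta\alpha_k$, so that $Y_k=\theta_q(F_kK_{\beta_k})$ and $(\beta_k,\alpha_l)=(\beta_l,\alpha_k)$. By this symmetry, moving all $K$'s to the right produces the same power of $q$ in each monomial of $F_{kl}(F_kK_{\beta_k},F_lK_{\beta_l})$. Hence this element vanishes along with $F_{kl}(F_k,F_l)$. If $k\in X$ and $l\notin X$, then $\beta_k=0$, so $E_k$ commutes with $K_{\beta_l}$ as well as with $F_l$. Now apply $\theta_q$.
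\end{proof}

For the rest of the paper we fix $i\in I\setminus X$ with $\tau(i)=i$, and $j\neq i$. We set
\[
n=-a_{ij},\qquad p=q_i^{-2},\qquad \gamma=-\frac{c_iq_i}{(q_i-q_i^{-1})^2},\qquad
\kappa=\begin{cases}K_i^{-1}&\text{if }i\in I_{ns},\\0&\text{otherwise,}\end{cases}
\]
and
\begin{equation}\label{ZW}
\cZ_i=r_i(P_i),\qquad \cW_{ij}=\frac{r_j(\cZ_i)}{1-p^n}\quad(j\in X,\ n\geq1).
\end{equation}
The elements \eqref{ZW} lie in $\MX$, as their weights show.

\begin{remark}
These are the elements of the same name in \cite{Kolb,DC}, where they occur in the terms $\cZ_iK_i\otimes E_i$ and $\cW_{ij}K_jK_i\otimes\ad(E_j)(E_i)$ of the coproduct $\Delta(P_i)$. Indeed, for $x\in U^+$ the term of $\Delta(x)$ with second factor $E_k$ is $r_k(x)K_k\otimes E_k$. So \eqref{ZW} follows from coassociativity and $r_jr_i(\ad(E_j)(E_i))=1-p^n$.
\end{remark}

\begin{lemma}\label{lem P}
One has
\begin{equation}\label{PFi}
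[P_i,F_i]=\frac{\cZ_i(K_i-\kappa)}{q_i-q_i^{-1}},
\end{equation}
and $\cZ_i$ is a scalar if $i\in I_{ns}$. If $j\in X$, then $P'={}_jr(P_i)$ satisfies
\begin{equation}\label{PFj}
[P_i,F_j]=-\frac{K_j^{-1}P'}{q_j-q_j^{-1}},\qquad [P',F_i]=\frac{{}_jr(\cZ_i)K_i}{q_i-q_i^{-1}}.
\end{equation}
\end{lemma}
\begin{proof}
The Leibniz rules give
\begin{align*}
r_l(\ad(E_k)(x))&=E_k\,r_l(x)-q^{(\alpha_k,|x|+\alpha_l)}r_l(x)E_k,\\
{}_lr(\ad(E_k)(x))&=q^{(\alpha_k,\alpha_l)}\ad(E_k)({}_lr(x))+\delta_{kl}(1-q^{2(\alpha_k,|x|)})x.
\end{align*}
Let $V=\ad(\MX)(E_i)$, which contains $P_i$. By induction on the weight, $r_l(V)=0$ and ${}_lr(V)\subseteq V$ for $l\in X$. Since $\ad(E_k)(1)=0$, the map ${}_ir$ also kills every weight space of $V$ other than that of weight $\alpha_i$.

The height of $w_X\alpha_i-\alpha_i$ is its value on $\rho_X^\vee$, namely $-2\alpha_i(\rho_X^\vee)$. This is zero exactly when $i\in I_{ns}$. In that case $P_i=\cZ_iE_i$ with $\cZ_i$ a scalar, and otherwise ${}_ir(P_i)=0$. Moreover the height is even by admissibility, so $|P'|\neq\alpha_i$ and ${}_ir(P')=0$. Finally $r_i(P')={}_jr(\cZ_i)$. All three formulae now follow from \eqref{lusztig}.
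\end{proof}

\section{Quantum Serre relations from a $q$-Weyl algebra}\label{sec serre}

\subsection{Exponential expansions}
In this subsection we work in an arbitrary associative algebra over a field containing $\K(q)$.

\begin{definition}
Two elements form a \emph{Weyl pair} $(E,F)$ with \emph{constant} $Z$ if
\[
FE-pEF=(1-p)Z,\qquad [Z,E]=[Z,F]=0.
\]
We then write $B=E+F$.
\end{definition}

Note that $Z$ need not be central in the whole algebra. The continuous $q$-Hermite polynomials, in homogeneous form, are the polynomials $H_k=H_k(x,y;p)$ defined by
\[
H_0=1,\qquad H_1=x,\qquad H_{k+1}=xH_k+(p^k-1)yH_{k-1}.
\]
Unfolding the recursion gives
\begin{equation}\label{h}
H_k=\sum_{m+2t=k}h_{m,t}(p)\,x^my^t,\qquad h_{m,t}(p)=\sum_{R}\prod_{r\in R}(p^r-1),
\end{equation}
where $R$ runs over the $t$-element subsets of $\{1,\dots,m+2t-1\}$ with no two consecutive elements. For a Weyl pair and any element $u$, put $S_{-1}(u)=0$ and
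\begin{equation}\label{S}
S_N(u)=\sum_{k=0}^N(-1)^kq_i^{k(n+1-N)}\qb{N}{k}H_{N-k}(B,Z;p)\,u\,H_k(B,Z;p^{-1}).
\end{equation}
If $Z=0$, then $S_{n+1}(u)=F_{ij}(B,u)$.

For any element $x$, consider the mutually commuting operators
\[
D^x_k(u)=xu-q_i^{n-2k}ux\qquad(k\in\mathbb{Z}).
\]
Let $(p;p)_k=\prod_{r=1}^k(1-p^r)$ and let $z$ be a central formal variable. The $q$-exponential $\cE(z)=\sum_k z^k/(p;p)_k$ satisfies $\cE(pz)=(1-z)\cE(z)$. For commuting $a$ and $b$, the $q$-binomial theorem \cite[Section 1.3]{GR} and its finite form read
\begin{equation}\label{qbin}
\begin{gathered}
\frac{\cE(za)}{\cE(zb)}=\sum_{r\geq0}\frac{z^r}{(p;p)_r}\prod_{k=0}^{r-1}(a-p^kb),\\
\prod_{k=0}^n(a-q_i^{n-2k}b)=\sum_{k=0}^{n+1}(-1)^k\qb{n+1}{k}a^{n+1-k}b^k.
\end{gathered}
\end{equation}
Applied to left and right multiplication by $x$, they give
\begin{gather}
\Gamma_x(u):=\cE(zx)\,u\,\cE(q_i^nzx)^{-1}=\sum_{r\geq0}\frac{z^r}{(p;p)_r}D^x_0\cdots D^x_{r-1}(u),\label{Gamma}\\
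F_{ij}(x,u)=D^x_0\cdots D^x_n(u).\label{factor}
\end{gather}
For a Weyl pair we abbreviate $e_k=D^E_k$ and $f_k=D^F_k$.

The first identity of the next lemma is the familiar normal ordering formula for the $q$-oscillator, compare \cite{BKS}. For $Z=0$ it is Sch\"utzenberger's formula $\cE(zE)\cE(zF)=\cE(zB)$.

\begin{lemma}\label{lem exp}
For every Weyl pair and every $u$,
\begin{equation}\label{G}
\cE(zE)\cE(zF)=\sum_{k\geq0}\frac{H_k(B,Z;p)}{(p;p)_k}z^k,\qquad \Gamma_E\Gamma_F(u)=\sum_{N\geq0}\frac{S_N(u)}{(p;p)_N}z^N.
\end{equation}
Consequently,
\begin{equation}\label{expansion}
\frac{S_N(u)}{(p;p)_N}=\sum_{r=0}^N\frac{e_0\cdots e_{N-r-1}\,f_0\cdots f_{r-1}(u)}{(p;p)_{N-r}\,(p;p)_r}.
\end{equation}
\end{lemma}
\begin{proof}
By induction $FE^k=p^kE^kF+(1-p^k)ZE^{k-1}$, that is, $\cE(pzE)F=(F-zZ)\cE(zE)$. Hence $G(z)=\cE(zE)\cE(zF)$ satisfies
\begin{equation}\label{diff}
G(pz)=\cE(pzE)(1-zF)\cE(zF)=(1-zB+z^2Z)G(z).
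\end{equation}
On coefficients this is the recursion defining $H_k$, which proves the first identity. The series $G(pz)^{-1}$ satisfies the same equation with $p^{-1}$ in place of $p$, so
\[
G(q_i^nz)^{-1}=\sum_{k\geq0}\frac{H_k(B,Z;p^{-1})}{(p^{-1};p^{-1})_k}\,q_i^{(n+2)k}z^k.
\]
The second identity follows on multiplying out $\Gamma_E\Gamma_F(u)=G(z)uG(q_i^nz)^{-1}$ and using $(p^{\pm1};p^{\pm1})_k=(\pm1)^kq_i^{\mp k(k+1)/2}(q_i-q_i^{-1})^k[k]_{q_i}!$. Inserting \eqref{Gamma} gives \eqref{expansion}.
\end{proof}

For $N=n+1$, the two extreme terms of \eqref{expansion} are Serre polynomials in $E$ and in $F$. The other terms are controlled by the rule
\begin{equation}\label{swap}
f_{r+1}e_{n-r}(u)-p\,e_{n-r-1}f_r(u)=(1-p)[Z,u].
\end{equation}
To check it, expand the left side. The terms $EuF$ and $FuE$ cancel, and what remains is the commutator of $FE-pEF$ with $u$.

\begin{proposition}\label{prop key}
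Let $(E,F)$ be a Weyl pair and suppose that $F_{ij}(E,u)=F_{ij}(F,u)=0$. Suppose also that $[Z,u]=w-w'$, where
\[
f_n(w)=0,\qquad f_0(w')=0,\qquad f_1e_n(u)=(p-1)w'.
\]
Then $S_{n+1}(u)=(p^n-p^{-1})S_{n-1}(w)$.
\end{proposition}
\begin{proof}
In \eqref{expansion} with $N=n+1$, the terms $r=0$ and $r=n+1$ vanish by \eqref{factor}. So we may assume $n\geq1$. Put $u_r=f_0\cdots f_{r-1}(u)$ and $w_r=f_0\cdots f_{r-1}(w)$. We claim that
\begin{equation}\label{claim}
p(p^n-1)\,e_{n-r}(u_r)=(1-p^r)(1-p^{n+1-r})\,w_{r-1}\qquad(1\leq r\leq n).
\end{equation}
By \eqref{swap} with $r=0$ we have $p\,e_{n-1}(u_1)=(p-1)w$, which is the claim for $r=1$.

For $r\geq1$ we have $[Z,u_r]=w_r$, because $f_0(w')=0$. Also $f_n(w_{r-1})=0$, so that $f_k(w_{r-1})=(1-p^{k-n})Fw_{r-1}$ for all $k$. Comparing $k=r+1$ with $k=r-1$ gives
\[
(1-p^{n+1-r})f_{r+1}(w_{r-1})=p(p-p^{n-r})w_r.
\]
If \eqref{claim} holds for $r$, then \eqref{swap} applied to $u_r$ therefore yields
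\begin{align*}
p(p^n-1)\,e_{n-r-1}(u_{r+1})&=(p^n-1)\bigl(f_{r+1}e_{n-r}(u_r)-(1-p)w_r\bigr)\\
&=\bigl((1-p^r)(p-p^{n-r})+(1-p)(1-p^n)\bigr)w_r\\
&=(1-p^{r+1})(1-p^{n-r})\,w_r.
\end{align*}
This proves the claim. Substituting it into \eqref{expansion}, we obtain
\[
p(p^n-1)\frac{S_{n+1}(u)}{(p;p)_{n+1}}=\sum_{r=1}^n\frac{e_0\cdots e_{n-r-1}(w_{r-1})}{(p;p)_{n-r}\,(p;p)_{r-1}}=\frac{S_{n-1}(w)}{(p;p)_{n-1}},
\]
which is the assertion.
\end{proof}

\begin{corollary}\label{cor key}
Let $(E,F)$ be a Weyl pair and let $u$ commute with $Z$. If $e_n(u)=F_{ij}(F,u)=0$, or if $f_0(u)=F_{ij}(E,u)=0$, then $S_{n+1}(u)=0$.
\end{corollary}
\begin{proof}
Under either hypothesis, both Serre polynomials vanish by \eqref{factor}, and $f_1e_n(u)=p\,e_{n-1}f_0(u)=0$ by \eqref{swap}. Take $w=w'=0$ in Proposition \ref{prop key}.
\end{proof}

\subsection{Case 1: $j\in I\setminus X$}
We return to $U$ and split $B_i$ into a Weyl pair. This step and the expansion \eqref{Srho} apply to every $j\neq i$. Put $Y=c_iY_i=c_iP_iK_i^{-1}$. Since $(1-p)\gamma=-c_i/(q_i-q_i^{-1})$, equation \eqref{PFi} gives
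\[
F_iY-pYF_i=-c_i[P_i,F_i]K_i^{-1}=(1-p)\gamma\cZ_i(1-\kappa^2).
\]
We also have $F_i\kappa=p\kappa F_i$ and $\kappa Y=pY\kappa$. Thus $(Y,\xi\kappa)$ and $(\eta\kappa,F_i)$ are Weyl pairs with constant $0$, for any scalars $\xi$ and $\eta$.

The term $\kappa^2$ can be removed by the change of generators behind the equitable presentation of $U_q(\mathfrak{sl}_2)$ \cite{ITW}. If $i\in I_{ns}$, then $\cZ_i$ is a scalar, and we choose $\xi,\eta$ with
\[
\xi+\eta=s_i,\qquad \xi\eta=\gamma\cZ_i.
\]
This may require a quadratic extension of $\K(q)$, which is harmless when verifying identities in $U$. If $i\notin I_{ns}$, then $\kappa=0$ and $s_i=0$, and we take $\xi=\eta=0$. In both situations, the relations above and Lemma \ref{lem Y} show that
\begin{equation}\label{pair}
(E,F)=(Y+\xi\kappa,\ F_i+\eta\kappa)\quad\text{is a Weyl pair with}\quad B=B_i,\quad Z=\gamma\cZ_i.
\end{equation}

From now on $S_N$ refers to this pair. Inserting \eqref{h} into \eqref{S}, we find
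\begin{equation}\label{Srho}
S_{n+1}(B_j)=F_{ij}(B_i,B_j)-\sum_{\substack{m+m'+2t+2t'=n+1\\ t+t'\geq1}}\rho_{m,m',t}\,\cZ_i^tB_i^mB_jB_i^{m'}\cZ_i^{t'},
\end{equation}
where
\begin{equation}\label{rho}
\rho_{m,m',t}=(-1)^{m'+1}\gamma^{t+t'}\qb{n+1}{m+2t}h_{m,t}(q_i^{-2})\,h_{m',t'}(q_i^2).
\end{equation}

\begin{theorem}[Case 1]\label{thm1}
Let $i,j\in I\setminus X$ be distinct, with $\tau(i)=i$. Then $S_{n+1}(B_j)=0$. Equivalently, \eqref{case1} holds with
\[
\rho_{m,m'}=\sum_{t=0}^{(n+1-m-m')/2}\rho_{m,m',t},
\]
where $\rho_{m,m',t}$ is given by \eqref{rho}.
\end{theorem}
\begin{proof}
As in \cite{CLW,Carlini}, we treat the summands of $B_j=F_j+c_jY_j+s_jK_j^{-1}$ separately. Each of them commutes with $\cZ_i$, by Lemma \ref{lem Y} and \eqref{param}. In view of \eqref{Srho}, this also proves the stated equivalence.

\emph{The summand $F_j$.} The element $P_i$ does not involve $E_j$, so it commutes with $F_j$. Hence $D^Y_n(F_j)=D^\kappa_n(F_j)=0$. Since $F_{ij}(F_i,F_j)=0$, Corollary \ref{cor key} for the pair $(\eta\kappa,F_i)$ gives $F_{ij}(F,F_j)=0$. The same corollary for $(E,F)$ then gives $S_{n+1}(F_j)=0$.

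\emph{The summand $Y_j$.} As $\tau(j)\neq i$, the element $P_j$ commutes with $F_i$, so $D_0^{F_i}(Y_j)=0$. Also $D_0^\kappa(Y_j)=0$, because $Y_j$ has weight $-\Theta\alpha_j$ and $\Theta\alpha_i=-\alpha_i$ when $\kappa\neq0$. Since $F_{ij}(Y,Y_j)=0$ by Lemma \ref{lem Y}, Corollary \ref{cor key} for the pair $(Y,\xi\kappa)$ gives $F_{ij}(E,Y_j)=0$. The same corollary for $(E,F)$ then gives $S_{n+1}(Y_j)=0$.

\emph{The summand $u=K_j^{-1}$.} This occurs only if $s_j\neq0$. Then $j\in I_{ns}$, so $\Theta\alpha_j=-\alpha_j$ and $D_0^{F_i}(u)=D_n^Y(u)=0$. If $\kappa=0$, Corollary \ref{cor key} applies at once. Otherwise $n$ is even by \eqref{param}, and Lemma \ref{lem exp} for the two pairs with constant $0$ gives
\[
\Gamma_E\Gamma_F(u)=\Gamma_Y\Gamma_{\xi\kappa}\Gamma_{\eta\kappa}\Gamma_{F_i}(u)=\Gamma_Y\Gamma_{\xi\kappa}\Gamma_{\eta\kappa}(u).
\]
The element $\kappa^ru$ is killed by $D^\kappa_{n/2}$ and by $D^Y_{n-r}$. By \eqref{Gamma}, the first fact shows that $\Gamma_{\xi\kappa}\Gamma_{\eta\kappa}(u)$ is a linear combination of the $z^r\kappa^ru$ with $r\leq n$. The second shows that $\Gamma_Y(\kappa^ru)$ has degree at most $n-r$ in $z$. So $\Gamma_E\Gamma_F(u)$ has degree at most $n$, and $S_{n+1}(u)=0$ by \eqref{G}.
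\end{proof}

\subsection{Case 2: $j\in X$}
Now $B_j=F_j=Y_j$. If $n=0$, this element commutes with $F_i$ and $K_i$, and with $Y_i$ by Lemma \ref{lem Y}. Then $F_{ij}(B_i,B_j)=0$, which is \eqref{case2}, both sums being empty. For $n\geq1$ we use Proposition \ref{prop key} in full.

\begin{theorem}[Case 2]\label{thm2}
Let $i\in I\setminus X$ with $\tau(i)=i$, and let $j\in X$ with $n=-a_{ij}\geq1$. Then
\begin{equation}\label{main2}
S_{n+1}(B_j)=\mu\,S_{n-1}(\cW_{ij}K_j),\qquad \mu=c_iq_i^{2-2n}\,\frac{[n]_{q_i}[n+1]_{q_i}}{q_j-q_j^{-1}}.
\end{equation}
Equivalently, \eqref{case2} holds with $\rho_{m,m',t}$ as in \eqref{rho} and, for $m+2t+2t'=n-1$,
\begin{equation}\label{sigma}
\sigma_{m,t}=\mu\,\gamma^{t+t'}\sum_{l=0}^m(-1)^lq_i^{2l+4t'-n(m-l)}\qb{n-1}{l+2t'}h_{m-l,t}(q_i^{-2})\,h_{l,t'}(q_i^2).
\end{equation}
\end{theorem}
\begin{proof}
Here $i\notin I_{ns}$, so the pair \eqref{pair} is $(E,F)=(Y,F_i)$. We verify the hypotheses of Proposition \ref{prop key} for $u=F_j$. We have $F_{ij}(F,u)=0$ in $U$, and $F_{ij}(E,u)=0$ by Lemma \ref{lem Y}. By \eqref{lusztig}, $[Z,u]=w-w'$ with
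\[
w=\frac{\gamma\,r_j(\cZ_i)K_j}{q_j-q_j^{-1}},\qquad w'=\frac{\gamma\,K_j^{-1}\,{}_jr(\cZ_i)}{q_j-q_j^{-1}}.
\]
Since $F_i$ commutes with $\MX$ and $K_jF_i=q_i^nF_iK_j$, we have $f_n(w)=f_0(w')=0$. Finally, the two formulae in \eqref{PFj} give in turn
\begin{align*}
e_n(u)&=c_iq_i^{-n}[P_i,F_j]K_i^{-1}=-\frac{c_iq_i^{-n}}{q_j-q_j^{-1}}K_j^{-1}P'K_i^{-1},\\
f_1e_n(u)&=\frac{c_i}{q_j-q_j^{-1}}K_j^{-1}[P',F_i]K_i^{-1}=\frac{c_i\,K_j^{-1}\,{}_jr(\cZ_i)}{(q_i-q_i^{-1})(q_j-q_j^{-1})}=(p-1)w'.
\end{align*}
Therefore $S_{n+1}(B_j)=(p^n-p^{-1})S_{n-1}(w)$. This is \eqref{main2}, by \eqref{ZW} and
\[
(p^n-p^{-1})(1-p^n)\gamma=c_iq_i^{2-2n}[n]_{q_i}[n+1]_{q_i}.
\]

Since $\Theta\alpha_j=\alpha_j$, we also have $K_jY=q_i^nYK_j$. Hence $B_i\cW_{ij}K_j=q_i^{-n}\cW_{ij}K_jB_i$ by Lemma \ref{lem Y}. Insert \eqref{h} into $S_{n-1}(\cW_{ij}K_j)$, with $k=l+2t'$ in \eqref{S}, and move the $m-l$ factors $B_i$ on the left of $\cW_{ij}K_j$ to the right. Together with \eqref{Srho}, this turns \eqref{main2} into \eqref{case2} with the constants \eqref{sigma}.
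\end{proof}

\begin{remark}\label{rem sigma}
Moving $E$ or $F$ to the right past $\cW_{ij}K_j$ produces a factor $q_i^{-n}$, so the Weyl relation gives $\cZ_i\cW_{ij}K_j=p^n\cW_{ij}K_j\cZ_i$. Thus \eqref{case2} depends on the $\sigma_{m,t}$ only through the sums $\sum_tp^{nt}\sigma_{m,t}$. We do not claim that \eqref{sigma} equals the nested sum of \cite[Theorem 3.19]{DC} for each $t$ separately. It does give every value of $\sigma_{m,t}$ tabulated in \cite{DC}; these are shown in Table \ref{table}.
\end{remark}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$a_{ij}$&$(m,t)$&$\sigma_{m,t}/\mu$\\ \hline
$-1$&$(0,0)$&$1$\\ \hline
$-2$&$(1,0)$&$-[2]_{q_i}(q_i-q_i^{-1})$\\ \hline
$-3$&$(0,0)$&$-c_iq_i^6/(q_i-q_i^{-1})$\\
&$(0,1)$&$c_i/(q_i-q_i^{-1})$\\
&$(2,0)$&$q_i^{-1}[2]_{q_i}[3]_{q_i}(q_i-q_i^{-1})^2$\\ \hline
\end{tabular}
\medskip
\caption{Values of \eqref{sigma} for $|a_{ij}|\leq3$}\label{table}
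\end{table}

By Theorem \ref{thm pres}, Theorems \ref{thm1} and \ref{thm2} and the cases settled in \cite{Kolb,BK} make the presentation of $\Bcs$ explicit for every symmetrizable generalized Cartan matrix and every admissible pair.

\section{Other expressions for the structure constants}\label{sec other}

Let $x,y,x',y'$ be commuting variables. Put $G(z)=\sum_kH_k(x,y;p)z^k/(p;p)_k$, and let $G'(z)$ be the same series in $x',y'$. As in the proof of Lemma \ref{lem exp}, the coefficient of $z^{n+1}/(p;p)_{n+1}$ in $G(z)/G'(q_i^nz)$ is
\[
\Sigma=\sum_{k=0}^{n+1}(-1)^k\qb{n+1}{k}H_{n+1-k}(x,y;p)\,H_k(x',y';p^{-1}).
\]
Up to rescaling, this is an Al-Salam--Chihara polynomial in $x$. By \eqref{rho}, the constant $\rho_{m,m',t}$ is $-\gamma^{t+t'}$ times the coefficient of $x^my^t(x')^{m'}(y')^{t'}$ in $\Sigma$.

\subsection{Sums over lattice paths}
A \emph{path} will mean a sequence $\zeta=(\zeta_0,\dots,\zeta_{n+1})$ in $\N$ with $\zeta_0=\zeta_{n+1}=0$ and $|\zeta_r-\zeta_{r-1}|\leq1$. Its steps are up, level or down.

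\begin{proposition}\label{prop paths}
The constants \eqref{rho} satisfy
\begin{multline*}
\rho_{m,m',t}=\Bigl(\frac{c_iq_i^2}{q_i-q_i^{-1}}\Bigr)^{t+t'}\sum_{k=0}^{n+1}(-1)^{k+1}\qb{n+1}{k}\\
\times\sum_\zeta q_i^{n\zeta_{n+1-k}-2(\zeta_0+\dots+\zeta_n)}\prod_{r:\,\zeta_r>\zeta_{r-1}}\frac{1-q_i^{2\zeta_r}}{1-q_i^2},
\end{multline*}
where $\zeta$ runs over the paths with $m$ level steps and $t$ down steps among the first $n+1-k$ steps, and $m'$ level steps and $t'$ down steps among the last $k$.
\end{proposition}
\begin{proof}
Let $J$ be the tridiagonal $\N\times\N$ matrix with
\[
J_{h,h+1}=1,\qquad J_{h,h}=p^hx,\qquad J_{h,h-1}=p^{h-1}(p^h-1)y.
\]
Let $J'$ be the same matrix in $x',y'$, and let $\Lambda=\mathrm{diag}(q_i^{nh})$. The row vector $v(z)=(z^h/(p;p)_h)_{h\in\N}$ satisfies $v(z)(1-zJ)=(1-zx+z^2y)v(pz)$, as one checks entry by entry. By \eqref{diff}, both $G(z)v(z)$ and $v(0)\cE(zJ)$ therefore solve $\phi(pz)=\phi(z)(1-zJ)$ with $\phi(0)=v(0)$, so they are equal. Since $v(z)\Lambda=v(q_i^nz)$, it follows that
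\[
v(0)\,\cE(zJ)\,\Lambda\,\cE(q_i^nzJ')^{-1}=\frac{G(z)}{G'(q_i^nz)}\,v(0).
\]
Taking the coefficient of $z^{n+1}$ by means of \eqref{qbin}, we get
\[
\Sigma=\sum_{k=0}^{n+1}(-1)^k\qb{n+1}{k}\bigl(J^{n+1-k}\Lambda(J')^k\bigr)_{0,0}.
\]
Expand each matrix entry as a sum over paths, and pair the up and down steps between heights $h-1$ and $h$. In $-\rho_{m,m',t}$, the matrix $\Lambda$ contributes $q_i^{n\zeta_{n+1-k}}$, a level step at height $h$ contributes $q_i^{-2h}$, and a pair of steps contributes
\[
\gamma p^{h-1}(p^h-1)=\frac{c_iq_i^2}{q_i-q_i^{-1}}\;q_i^{-2(h-1)}q_i^{-2h}\;\frac{1-q_i^{2h}}{1-q_i^2}.
\]
These are the weights in the statement.
\end{proof}

In \cite{DC} a path is encoded by two binary tuples: $\boldsymbol{\ell}$ marks the level steps, and $\boldsymbol{s}$ marks the up steps among the others. In that notation, Proposition \ref{prop paths} is the formula of \cite[Corollary 3.14]{DC}, and its sum over $t$ is the formula of \cite[Theorem 3.13]{DC}.

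\subsection{A product formula and generalized $q$-Onsager algebras}
In Case 1 the relation factorizes. Products of this shape are known from the theory of tridiagonal pairs and $q$-Onsager algebras, see \cite{BV}.

\begin{proposition}
Let $L$ and $R$ denote left and right multiplication by $B_i$. Put $\delta=1$ for even $n$ and $\delta=0$ for odd $n$. Then the relation of Theorem \ref{thm1} can be written as
\[
(L-R)^\delta\prod_{\substack{1\leq k\leq n\\ k\equiv n\bmod2}}\Bigl(L^2-(q_i^k+q_i^{-k})LR+R^2-c_iq_i[k]_{q_i}^2\cZ_i\Bigr)(B_j)=0.
\]
\end{proposition}
\begin{proof}
Put $x'=a+b$ and $y=y'=ab$, for commuting variables $a,b$. Let $x=q_i^ka+q_i^{-k}b$ with $k\in\{-n,-n+2,\dots,n\}$. By Lemma \ref{lem exp} for commuting pairs,
\[
\frac{G(z)}{G'(q_i^nz)}=\frac{\cE(q_i^kza)}{\cE(q_i^nza)}\cdot\frac{\cE(q_i^{-k}zb)}{\cE(q_i^nzb)}.
\]
This is a polynomial in $z$ of degree $\frac{n-k}2+\frac{n+k}2=n$, so $\Sigma=0$. As $\Sigma$ is monic of degree $n+1$ in $x$, we have found all its roots. The factors for $k$ and $-k$ multiply to $x^2-(q_i^k+q_i^{-k})xx'+(x')^2+(q_i^k-q_i^{-k})^2y$, and $k=0$ gives $x-x'$. Now substitute $L$, $R$ and $\gamma\cZ_i$ for $x$, $x'$ and $y$.
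\end{proof}

For $(X,\tau)=(\emptyset,\mathrm{id})$ one has $\cZ_i=-1$, and these are all the defining relations of the generalized $q$-Onsager algebras introduced in \cite{BB}. At $q=c_i=1$ the $k$-th factor becomes $(L-R)^2+k^2$. For $n=2$ this gives the classical Dolan--Grady relation.

\end{document}
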